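\documentclass[twoside,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{W^{1,p}_0(\Omega)}
\newcommand{\TT}{\mathcal{T}^{1,p}_0(\Omega)}
\newcommand{\PP}{\Phi^{1,p}_0(\Omega)}
\newcommand{\MM}{\mathcal{M}^p_b(\Omega)}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[The Fredholm alternative with right hand side measure]{A short
proof of the Fredholm alternative for quasilinear elliptic equations
with right hand side measure}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Quasilinear elliptic equations, entropy solutions,
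Fredholm alternative, Borsuk--Ulam theorem}

\subjclass[2020]{35J62, 35R06, 47J05}

\begin{abstract}
We give a short proof of the Fredholm alternative of Colturato and
Degiovanni for noncoercive quasilinear elliptic equations with
measure data.
One additional real unknown makes the equation odd, so that the
finite dimensional Borsuk--Ulam theorem can take the place of degree
theory.
The two sides of the alternative correspond to the vanishing and the
nonvanishing of this unknown.
\end{abstract}
\maketitle


\section{Introduction}
Given a bounded open set $\Omega\subseteq\R^N$ and Carath\'eodory
functions
\[
a:\Omega\times\R^N\rightarrow\R^N\,,\qquad
b:\Omega\times(\R\times\R^N)\rightarrow\R\,,
\]
consider the Dirichlet problem
\begin{equation}
\label{eq:main}
\begin{cases}
-\dv[a(x,\nabla u)] + b(x,u,\nabla u)=\mu
&\qquad\text{in $\Omega$}\,,\\
u=0
&\qquad\text{on $\partial\Omega$}\,.
\end{cases}
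\end{equation}
Here $1<p<\infty$ is fixed and $\mu$ belongs to the space $\MM$ of
Radon measures of finite total variation which do not charge the
sets of zero $p$-capacity.

For $b=0$ and a principal part of Leray--Lions type,
problem~\eqref{eq:main} has a unique entropy
solution~\cite{bbggpv,bgo}; see~\cite{bg,dmop} for general measures.
A lower order term of growth $p-1$ may destroy coercivity, and one
then looks for a Fredholm alternative.
For data in the dual of the energy space, nonlinear results of this
kind go back to Pokhozhaev~\cite{pokhozhaev} and
Ne\v{c}as~\cite{necas} (see also~\cite{bdgk}), while linear
principal parts with $L^1$ data were studied by
Orsina~\cite{orsina}.

The quasilinear case with $\mu\in\MM$ was settled by Colturato and
Degiovanni~\cite{cd}.
Their hypotheses, each understood for all $x$ outside a fixed
negligible set, are the following:
\begin{itemize}
\item[$(i)$]
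for some $\alpha_0,\alpha_2\in L^1(\Omega)$,
$\alpha_1\in L^{p'}(\Omega)$, $\beta\in\R$, $\nu>0$ and for all
$s$, $\xi$,
\begin{align*}
&a(x,\xi)\cdot\xi \geq \nu|\xi|^p-\alpha_0(x)\,,\\
&|a(x,\xi)| \leq \alpha_1(x)+\beta|\xi|^{p-1}\,,\\
&|b(x,s,\xi)| \leq \alpha_2(x)+\beta|s|^{p-1}+\beta|\xi|^{p-1}\,;
\end{align*}
\item[$(ii)$]
$a(x,\cdot)$ is strictly monotone, that is,
$[a(x,\xi)-a(x,\eta)]\cdot(\xi-\eta)>0$ if $\xi\neq\eta$;
\item[$(iii)$]
there are Carath\'eodory functions $a_\infty$ and $b_\infty$, with
$a_\infty(x,\cdot)$ strictly monotone, for which
$\tau_n\to+\infty$, $s_n\to s$ and $\xi_n\to\xi$ imply
\[
\frac{a(x,\tau_n\xi_n)}{\tau_n^{p-1}}\to a_\infty(x,\xi)\,,\qquad
\frac{b(x,\tau_ns_n,\tau_n\xi_n)}{\tau_n^{p-1}}\to
b_\infty(x,s,\xi)\,.
\]
\end{itemize}
Our purpose is a simpler proof of their main
result~\cite[Theorem~1.1]{cd}.

\begin{thm}
\label{thm:main}
Suppose that $(i)$--$(iii)$ hold and that, for a.e. $x\in\Omega$
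and all $s$, $\xi$,
\begin{equation}
\label{eq:odd}
a_\infty(x,-\xi)=-a_\infty(x,\xi)\,,\qquad
b_\infty(x,-s,-\xi)=-b_\infty(x,s,\xi)\,.
\end{equation}
Then $(a)$ or $(b)$ below holds:
\begin{itemize}
\item[$(a)$]
some $u\in\W\setminus\{0\}$ satisfies
\[
-\dv[a_\infty(x,\nabla u)]+b_\infty(x,u,\nabla u)=0
\qquad\text{in $W^{-1,p'}(\Omega)$}\,;
\]
\item[$(b)$]
problem~\eqref{eq:main} has an entropy solution
(Definition~\ref{defn:entropy}) for each $\mu\in\MM$.
\end{itemize}
\end{thm}

The only earlier proof we know is that of~\cite{cd}.
It builds a topological degree for entropy solutions out of the
degree for maps of class~$(S)_+$, and then combines a homotopy with
an a priori bound obtained by blow-up.
Along the way it uses the uniqueness and the strong stability of
entropy solutions, an enlarged class of test functions for them, a
convergence theorem of Dal Maso and Murat~\cite{dm} and the
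regularity theory for $L^m$ data.
That degree has other applications, such as the multiplicity result
of~\cite{cd2}, which we do not address.

None of these ingredients is needed here.
After absorbing $\mu$ into $a$ and $b$, we replace $u$ by $u/t$,
where $t$ is a new real unknown \emph{of either sign}, and multiply
the equation by $|t|^{p-2}t$.
The new equation is odd in $(t,u)$, and~\eqref{eq:odd} is what makes
it continuous across $t=0$.
We take its principal part $g$ as the unknown in place of $u$, and
we project onto step functions.
This leaves an odd system with one more unknown than equations, which
by the Borsuk--Ulam theorem has a solution with
\[
|t|+\|g\|_1=1\,.
\]
The normalization is itself the a priori bound, and it persists as
the mesh is refined.
In the limit, $t=0$ gives~$(a)$ and $t\neq0$ gives a solution
of~\eqref{eq:main}.

Besides textbook facts on integration and Sobolev spaces, we quote
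three results: the Borsuk--Ulam theorem, the Minty--Browder theorem
and the decomposition of measures of~\cite{bgo}.
The last one is also used in~\cite{cd} and is not needed when
$\mu\in L^1(\Omega)$.
Everything else is proved below, for all $1<p<\infty$ at once.

Several ideas are borrowed.
The absorption of $\mu$ and, for $t\geq0$, the rescaled coefficients
come from~\cite{cd}, where the latter serve as a homotopy.
Borsuk's theorem is the classical source of nonlinear Fredholm
alternatives~\cite{necas,pokhozhaev}.
Adding a variable to obtain an odd map is a familiar device for real
polynomial systems of odd degree (cf.~\cite{pfister}) and for
deducing Brouwer's theorem from the Borsuk--Ulam theorem
(cf.~\cite{volovikov}).
The level set estimates and the passage to the limit in the entropy
inequality adapt those of~\cite{bbggpv,bg,bgo}, and the convergence
of the gradients is obtained by the truncation method of Boccardo
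and Murat~\cite{bm}.

Section~\ref{sect:entropy} contains the definition of entropy
solution and an estimate which yields both compactness and
regularity.
In Section~\ref{sect:family} we introduce the odd family of equations
and state its compactness property.
Theorem~\ref{thm:main} is deduced in Section~\ref{sect:main}, and the
compactness property is proved in Section~\ref{sect:compact}.

Throughout, $\|~\|_q$ is the norm of $L^q(\Omega)$, $|A|$ is the
Lebesgue measure of $A$, and $C$ is a constant which may change from
line to line.
We often use that a bounded sequence in $\W$ which converges a.e.
has its limit in $\W$ and converges to it weakly.


\section{Entropy solutions and truncations}
\label{sect:entropy}
For $k>0$, put $T_k(s)=\max\{-k,\min\{s,k\}\}$.
As in~\cite{bbggpv}, $\TT$ consists of the measurable functions
$u:\Omega\to\R$ with $T_k(u)\in\W$ for all $k>0$.
The gradient of such a function is defined by
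$\nabla u=\nabla T_k(u)$ a.e. in $\{|u|\leq k\}$.
We write
\[
h_u=|u|^{p-1}+|\nabla u|^{p-1}\,.
\]
Following~\cite{cd}, we also put
\begin{gather*}
\varphi_p(s)=\int_0^s
\frac{d\tau}{\{(1+\tau^2)[\log(e+\tau^2)]^4\}^{\frac{1}{2p}}}\,,\\
\PP=\left\{u\in\TT:\ \varphi_p(u)\in\W\right\}\,.
\end{gather*}
Since $p>1$, the function $\varphi_p$ is a homeomorphism of $\R$
onto $\R$.

\begin{defn}
\label{defn:entropy}
An \emph{entropy solution} of~\eqref{eq:main} is a function $u\in\PP$
such that $b(x,u,\nabla u)\in L^1(\Omega)$ and, for all $k>0$ and
$v\in C^\infty_c(\Omega)$,
\[
\int_\Omega \bigl\{a(x,\nabla u)\cdot\nabla T_k(u-v)
+ b(x,u,\nabla u)\,T_k(u-v)\bigr\}\,dx
\leq \int_\Omega T_k(u-v)\,d\mu\,.
\]
\end{defn}

This is the notion used in~\cite[Section~3]{cd}.
In integrals with respect to $\mu$, Sobolev functions are identified
with their quasi continuous representatives.

\begin{rem}
\label{rem:zero}
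By~\cite[Theorem~2.1]{bgo}, for each $\mu\in\MM$ there are
$f\in L^1(\Omega)$ and $F\in L^{p'}(\Omega;\R^N)$ with
\[
\int_\Omega v\,d\mu=\int_\Omega (fv+F\cdot\nabla v)\,dx
\qquad\forall v\in C^\infty_c(\Omega)
\]
(for $p>N$ this holds with $f=0$, by Morrey's embedding).
The identity extends to $v\in\W\cap L^\infty(\Omega)$, because such
a $v$ is the limit, in $\W$ and quasi everywhere, of a uniformly
bounded sequence in $C^\infty_c(\Omega)$.
Hence the triples $(a,b,\mu)$ and $(a-F,b-f,0)$ have the same entropy
solutions.
Moreover, $a-F$ and $b-f$ satisfy $(i)$, with $\nu/2$ in place of
$\nu$ by Young's inequality, as well as $(ii)$ and $(iii)$, with
unchanged $a_\infty$ and $b_\infty$.
\end{rem}

We now fix $r>p$ such that $\W$ is continuously embedded in
$L^r(\Omega)$, and an irrational number $\varepsilon$ with
\[
0<\varepsilon<\Bigl(\frac rp-1\Bigr)\Bigl(1-\frac1p\Bigr)\,.
\]

\begin{lem}
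\label{lem:trunc}
Let $0<\sigma\leq1$, $M>0$ and $u\in\TT$ be such that
\begin{equation}
\label{eq:growth}
\|\nabla T_k(u)\|_p^p\leq Mk^\sigma\qquad\forall k\geq1\,.
\end{equation}
Then, with $C$ depending only on $M$, $\Omega$, $p$, $r$ and
$\varepsilon$, we have:
\begin{itemize}
\item[$(a)$]
$\displaystyle\int_{A\cap\{|u|\leq k\}}h_u\,dx
\leq Ck^{\sigma/p'}|A|^{1/p}$ for $k\geq1$ and measurable
$A\subseteq\Omega$;
\item[$(b)$]
$\displaystyle\int_{\{|u|>k\}}h_u\,dx
\leq Ck^{\sigma-1-\varepsilon}$ for $k\geq1$;
\item[$(c)$]
$u\in\PP$ and $\|\nabla\varphi_p(u)\|_p\leq C$.
\end{itemize}
In particular, $h_u\in L^1(\Omega)$.
\end{lem}

\begin{proof}
On $\{|u|\leq k\}$ we have $h_u=h_{T_k(u)}$, and Poincar\'e's
inequality gives $\|h_{T_k(u)}\|_{p'}\leq Ck^{\sigma/p'}$.
Thus $(a)$ follows from H\"older's inequality.

The set $A=\{|u|>k\}$ satisfies
$|A|\leq k^{-r}\|T_k(u)\|_r^r\leq Ck^{-r(1-\sigma/p)}$.
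By $(a)$ at level $2k$,
\[
\int_{\{k<|u|\leq2k\}}h_u\,dx
\leq Ck^{\frac{\sigma}{p'}-\frac rp(1-\frac\sigma p)}
= Ck^{\sigma-1-(\frac rp-1)(1-\frac\sigma p)}
\leq Ck^{\sigma-1-\varepsilon}\,.
\]
We replace $k$ by $2^jk$ and sum over $j\geq0$.
The series is geometric with ratio at most $2^{-\varepsilon}$, which
proves~$(b)$.

Finally, we have $\varphi_p'\leq1$, and
$\varphi_p'(s)^p\leq2^{-j}[\log(e+4^j)]^{-2}$ for $|s|>2^j$.
Splitting $\Omega$ into $\{|u|\leq1\}$ and the sets
$\{2^j<|u|\leq2^{j+1}\}$, we find
\[
\|\nabla\varphi_p(T_k(u))\|_p^p
\leq\int_\Omega\varphi_p'(u)^p|\nabla u|^p\,dx
\leq M+\sum_{j\geq0}\frac{2M}{[\log(e+4^j)]^2}<+\infty\,.
\]
Letting $k\to+\infty$ gives~$(c)$.
\end{proof}

\begin{cor}
\label{cor:reg}
Let $u\in\TT$ with $h_u\in L^1(\Omega)$.
If, for some $c>0$,
\[
\|\nabla T_k(u)\|_p^p\leq c\int_\Omega h_u\,|T_k(u)|\,dx
\qquad\forall k\geq1\,,
\]
then $u\in\W$.
\end{cor}

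\begin{proof}
Since $|T_k(u)|\leq k$, condition~\eqref{eq:growth} holds with
$\sigma=1$.
Whenever it holds with some $\sigma\in\,]0,1]$, Fubini's theorem and
Lemma~\ref{lem:trunc}$(b)$ give, for $k\geq1$,
\[
\|\nabla T_k(u)\|_p^p
\leq c\int_0^k\Bigl(\int_{\{|u|>s\}}h_u\,dx\Bigr)ds
\leq c\,\|h_u\|_1+C\int_1^k s^{\sigma-1-\varepsilon}\,ds\,.
\]
If $\sigma>\varepsilon$, this yields~\eqref{eq:growth} with exponent
$\sigma-\varepsilon$ and a new $M$.
As $\varepsilon$ is irrational, finitely many steps lead from
$\sigma=1$ to $0<\sigma<\varepsilon$.
Then the right hand side is bounded in $k$, so $(T_k(u))$ is bounded
in $\W$ and $u\in\W$.
\end{proof}


\section{An odd family of quasilinear elliptic equations}
\label{sect:family}
From here on, $a$ and $b$ satisfy the hypotheses of
Theorem~\ref{thm:main}.
We put $a_0=a_\infty$, $b_0=b_\infty$ and, for $0<|t|\leq1$,
\[
a_t(x,\xi)=|t|^{p-2}t\;a\Bigl(x,\frac\xi t\Bigr)\,,\qquad
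b_t(x,s,\xi)=|t|^{p-2}t\;b\Bigl(x,\frac st,\frac\xi t\Bigr)\,.
\]

\begin{prop}
\label{prop:family}
For a.e. $x\in\Omega$, the functions $a_t(x,\xi)$ and $b_t(x,s,\xi)$
are continuous and odd in the joint variable
$(t,s,\xi)\in[-1,1]\times\R\times\R^N$.
Each $a_t(x,\cdot)$ is strictly monotone, and
\begin{align}
\label{eq:coerc}
&a_t(x,\xi)\cdot\xi\geq\nu|\xi|^p-|t|^p\alpha_0(x)\,,\\
\label{eq:agrowth}
&|a_t(x,\xi)|\leq|t|^{p-1}\alpha_1(x)+\beta|\xi|^{p-1}\,,\\
\label{eq:bgrowth}
&|b_t(x,s,\xi)|\leq|t|^{p-1}\alpha_2(x)
+\beta|s|^{p-1}+\beta|\xi|^{p-1}\,.
\end{align}
\end{prop}

\begin{proof}
For $t\neq0$, all the claims follow from $(i)$, $(ii)$ and the
definition.
Continuity as $t\to0^+$ is~$(iii)$.
If $t_n\to0^-$ and $\xi_n\to\xi$, then $\tau_n=-1/t_n\to+\infty$
and, by~\eqref{eq:odd},
\[
a_{t_n}(x,\xi_n)=-\frac{a(x,\tau_n(-\xi_n))}{\tau_n^{p-1}}
\to-a_\infty(x,-\xi)=a_0(x,\xi)\,.
\]
The same computation applies to $b_t$.
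At $t=0$, oddness and strict monotonicity are assumed, and the three
inequalities hold by continuity.
\end{proof}

The Minty--Browder theorem states that a bounded, continuous,
monotone and coercive map from a separable reflexive Banach space to
its dual is onto (see~\cite[Chapter~2, Theorem~2.1]{lions}).
Hence, for $t\in[-1,1]$ and $g\in L^\infty(\Omega)$, there is
$u\in\W$ such that
\begin{equation}
\label{eq:weak}
\int_\Omega a_t(x,\nabla u)\cdot\nabla z\,dx=\int_\Omega gz\,dx
\qquad\forall z\in\W\,,
\end{equation}
and $u$ is unique by strict monotonicity.
We define
\[
S(t,g)=u\,,\qquad B(t,g)=b_t(x,u,\nabla u)\in L^1(\Omega)\,.
\]
The next statement will be proved in Section~\ref{sect:compact}.

\begin{thm}
\label{thm:compact}
\textbf{\emph{(Compactness property)}}
Let $t_n\to t$ in $[-1,1]$, let $g_n\in L^\infty(\Omega)$ with
$\|g_n\|_1\leq1$, and let $u_n=S(t_n,g_n)$.

Then there are $u\in\TT$, satisfying~\eqref{eq:growth} with
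$\sigma=1$ and some $M$, and a subsequence along which:
\begin{itemize}
\item[$(a)$]
$u_n\to u$ a.e. and $B(t_n,g_n)\to b_t(x,u,\nabla u)$ in
$L^1(\Omega)$;
\item[$(b)$]
if $g_n\to g$ in $L^1(\Omega)$ along this subsequence, then
$-\dv[a_t(x,\nabla u)]=g$ in the sense of distributions and, for all
$k>0$ and $v\in C^\infty_c(\Omega)$,
\begin{equation}
\label{eq:entropy}
\int_\Omega a_t(x,\nabla u)\cdot\nabla T_k(u-v)\,dx
\leq\int_\Omega g\,T_k(u-v)\,dx\,.
\end{equation}
\end{itemize}
\end{thm}

\begin{cor}
\label{cor:cont}
If $X$ is a finite dimensional subspace of $L^\infty(\Omega)$ and
\[
\Sigma(X)=\left\{(t,g)\in\R\times X:\ |t|+\|g\|_1=1\right\}\,,
\]
then $B:\Sigma(X)\to L^1(\Omega)$ is odd and continuous.
\end{cor}

\begin{proof}
Proposition~\ref{prop:family} and uniqueness in~\eqref{eq:weak} give
$S(-t,-g)=-S(t,g)$, so $B$ is odd.
Let $(t_n,g_n)\to(t,g)$ in $\Sigma(X)$.
Then $(g_n)$ is bounded in $L^\infty(\Omega)$, and the test function
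$z=u_n$ shows that $u_n=S(t_n,g_n)$ is bounded in $\W$.
The function $u$ of Theorem~\ref{thm:compact} therefore lies in $\W$.
By~$(b)$ and density it satisfies~\eqref{eq:weak}, so $u=S(t,g)$.
By~$(a)$, $B(t_n,g_n)\to B(t,g)$ along a subsequence.
Since this applies to every sequence converging to $(t,g)$, the map
$B$ is continuous.
\end{proof}


\section{Proof of Theorem~\ref{thm:main}}
\label{sect:main}
Fix $\mu\in\MM$.
We have to show that assertion~$(a)$ holds or that~\eqref{eq:main}
has an entropy solution for this $\mu$.
By Remark~\ref{rem:zero}, we may suppose that $\mu=0$.

Divide $\R^N$ into a grid of cubes $Q$ of side $1/n$.
For $g\in L^1(\Omega)$, let $P_ng$ be equal, on each set
$Q\cap\Omega$ of positive measure, to the mean of $g$ over that set.
The operator $P_n$ is linear, its range $X_n$ is a finite dimensional
subspace of $L^\infty(\Omega)$, and $\|P_ng\|_1\leq\|g\|_1$.
Moreover, $P_ng\to g$ in $L^1(\Omega)$: this follows from uniform
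continuity if $g\in C_c(\Omega)$, and from density in general.

By the Borsuk--Ulam theorem~\cite{borsuk}, an odd continuous map from
the unit sphere of a normed space of dimension $d+1$ to a space of
dimension $d$ has a zero.
Corollary~\ref{cor:cont} allows us to apply it to
\[
\Sigma(X_n)\to X_n\,,\qquad (t,g)\mapsto g+P_nB(t,g)\,.
\]
We obtain $t_n\in[-1,1]$ and $g_n\in X_n$ with
\[
g_n=-P_nB(t_n,g_n)\,,\qquad |t_n|+\|g_n\|_1=1\,.
\]
Pass to a subsequence with $t_n\to t$, and then take $u$ and a
further subsequence as in Theorem~\ref{thm:compact}.
Setting $g=-b_t(x,u,\nabla u)$, we have
\[
\|g_n-g\|_1\leq\|B(t_n,g_n)+g\|_1+\|P_ng-g\|_1\to0\,.
\]
Therefore $|t|+\|g\|_1=1$, inequality~\eqref{eq:entropy} holds, and
\begin{equation}
\label{eq:distr}
-\dv[a_t(x,\nabla u)]+b_t(x,u,\nabla u)=0
\qquad\text{in $\mathcal{D}'(\Omega)$}\,.
\end{equation}

\emph{Case $t=0$.}
Here $\|g\|_1=1$, while $|g|\leq\beta h_u$ by~\eqref{eq:bgrowth}.
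Thus $u\neq0$.
From~\eqref{eq:coerc} and from~\eqref{eq:entropy} with $v=0$ we get
\[
\nu\,\|\nabla T_k(u)\|_p^p\leq\beta\int_\Omega h_u\,|T_k(u)|\,dx
\qquad\forall k>0\,.
\]
As $h_u\in L^1(\Omega)$ by Lemma~\ref{lem:trunc},
Corollary~\ref{cor:reg} gives $u\in\W$.
Then $a_\infty(x,\nabla u)$ and $b_\infty(x,u,\nabla u)$ are in
$L^{p'}$, so~\eqref{eq:distr} holds in $W^{-1,p'}(\Omega)$.
This is assertion~$(a)$.

\emph{Case $t\neq0$.}
Put $w=u/t$.
Since $T_k(w)=T_{|t|k}(u)/t$ and $|t|\leq1$, we have $w\in\TT$ and
$\|\nabla T_k(w)\|_p\leq|t|^{-1}\|\nabla T_k(u)\|_p$.
Hence $w\in\PP$ by Lemma~\ref{lem:trunc}$(c)$.
Furthermore,
\begin{gather*}
a_t(x,\nabla u)=|t|^{p-2}t\;a(x,\nabla w)\,,\qquad
g=-|t|^{p-2}t\;b(x,w,\nabla w)\,,\\
T_{|t|k}(u-tv)=t\,T_k(w-v)\,.
\end{gather*}
In particular, $b(x,w,\nabla w)\in L^1(\Omega)$.
Writing~\eqref{eq:entropy} with $|t|k$ and $tv$ in place of $k$ and
$v$, and dividing by $|t|^p$, we arrive at
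\[
\int_\Omega\bigl\{a(x,\nabla w)\cdot\nabla T_k(w-v)
+b(x,w,\nabla w)\,T_k(w-v)\bigr\}\,dx\leq0
\]
for all $k>0$ and $v\in C^\infty_c(\Omega)$.
So $w$ is an entropy solution of~\eqref{eq:main}.
\qed

\begin{rem}
By~\eqref{eq:distr}, the function $w$ also solves the equation in the
sense of distributions.
If $p>N$, then $\varphi_p(w)$, and with it $w$, is bounded.
In that case $w\in\W$ is a weak solution in the usual sense.
\end{rem}


\section{Proof of the compactness property}
\label{sect:compact}
Let $t_n$, $g_n$ and $u_n$ be as in Theorem~\ref{thm:compact}.
Each $u_n$ is an ordinary weak solution, so every $z\in\W$ is an
admissible test function.

\smallskip
\emph{Step 1: convergence of $u_n$.}
The choice $z=T_k(u_n)$ and~\eqref{eq:coerc} give
\[
\nu\,\|\nabla T_k(u_n)\|_p^p\leq k+\|\alpha_0\|_1
\qquad\forall k>0\,.
\]
Thus every $u_n$ satisfies~\eqref{eq:growth} with $\sigma=1$ and
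$M=(1+\|\alpha_0\|_1)/\nu$.
By Lemma~\ref{lem:trunc}$(c)$ and Rellich's theorem, a subsequence of
$(\varphi_p(u_n))$ converges a.e. to a finite limit.
Along it, $(u_n)$ converges a.e. to some $u:\Omega\to\R$.
Then $T_k(u_n)\to T_k(u)$ weakly in $\W$ for each $k>0$, so $u$
belongs to $\TT$ and satisfies~\eqref{eq:growth} with the same
$\sigma$ and $M$.

\smallskip
\emph{Step 2: convergence of $\nabla u_n$.}
We first show that the nonnegative functions
\[
D_n=[a_{t_n}(x,\nabla u_n)-a_{t_n}(x,\nabla u)]
\cdot(\nabla u_n-\nabla u)
\]
tend to $0$ in measure.
For $k>0$ and $0<\delta<1$, consider
\[
z_n=T_\delta(u_n-T_k(u))=T_\delta(T_{k+1}(u_n)-T_k(u))\,.
\]
This sequence is bounded in $\W$, so it converges weakly to its a.e.
limit $T_{k+\delta}(u)-T_k(u)$, whose gradient is
$\chi_{\{k<|u|<k+\delta\}}\nabla u$.
By dominated convergence,
$a_{t_n}(x,\nabla T_k(u))\to a_t(x,\nabla T_k(u))$ strongly in
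$L^{p'}$, and on $\{|u|>k\}$ this limit has modulus
$|a_t(x,0)|\leq\alpha_1$.
Testing the equation with $z_n$ and using
$\int_\Omega g_nz_n\,dx\leq\delta$, we obtain
\begin{multline}
\label{eq:delta}
\limsup_n\int_\Omega
[a_{t_n}(x,\nabla u_n)-a_{t_n}(x,\nabla T_k(u))]
\cdot\nabla z_n\,dx\\
\leq\delta+\int_{\{k<|u|<k+\delta\}}\alpha_1|\nabla u|\,dx\,.
\end{multline}
The right hand side tends to $0$ with $\delta$, because
$\alpha_1|\nabla T_{k+1}(u)|\in L^1(\Omega)$.
The integrand on the left is nonnegative by monotonicity, and it
equals $D_n$ a.e. on $\{|u|\leq k\}\cap\{|u_n-u|<\delta\}$.

Let $E\subseteq\{|u|\leq k\}$ be a measurable set on which
$u_n\to u$ uniformly.
For every $\delta$, the right hand side of~\eqref{eq:delta} bounds
$\limsup_n\int_ED_n\,dx$, and so $\int_ED_n\,dx\to0$.
By Egorov's theorem, $k$ and $E$ can be chosen with
$|\Omega\setminus E|$ as small as we wish.
Hence $D_n\to0$ in measure and, along a further subsequence, a.e.
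This is the subsequence in the statement.

For a.e. fixed $x$, inequalities~\eqref{eq:coerc}
and~\eqref{eq:agrowth} give
\[
D_n(x)\geq\nu|\nabla u_n(x)|^p
-C(x)\bigl(1+|\nabla u_n(x)|+|\nabla u_n(x)|^{p-1}\bigr)\,,
\]
with $C(x)$ finite and independent of $n$.
So $(\nabla u_n(x))$ is bounded.
Each of its cluster points $\xi$ satisfies
$[a_t(x,\xi)-a_t(x,\nabla u(x))]\cdot(\xi-\nabla u(x))=0$, and strict
monotonicity forces $\xi=\nabla u(x)$.
Therefore $\nabla u_n\to\nabla u$ a.e.

\smallskip
\emph{Step 3: proof of $(a)$.}
By Lemma~\ref{lem:trunc}, for all $k\geq1$ and all measurable
$A\subseteq\Omega$,
\[
\sup_n\int_Ah_{u_n}\,dx
\leq C\bigl(k^{1/p'}|A|^{1/p}+k^{-\varepsilon}\bigr)\,.
\]
Taking first $k$ large and then $|A|$ small, we see that $(h_{u_n})$
is uniformly integrable.
By Proposition~\ref{prop:family} and Vitali's theorem,
\begin{equation}
\label{eq:vitali}
a_{t_n}(x,\nabla u_n)\to a_t(x,\nabla u)\,,\qquad
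b_{t_n}(x,u_n,\nabla u_n)\to b_t(x,u,\nabla u)
\end{equation}
strongly in $L^1$, which proves~$(a)$.

\smallskip
\emph{Step 4: proof of $(b)$.}
Suppose that $g_n\to g$ in $L^1(\Omega)$.
The distributional equation follows from~\eqref{eq:vitali}.
Given $k>0$ and $v\in C^\infty_c(\Omega)$, put
\[
I_n=a_{t_n}(x,\nabla u_n)\cdot\nabla T_k(u_n-v)
=\chi_{\{|u_n-v|<k\}}\,
a_{t_n}(x,\nabla u_n)\cdot(\nabla u_n-\nabla v)\,.
\]
The test function $z=T_k(u_n-v)$ gives
\[
\int_\Omega I_n\,dx=\int_\Omega g_n\,T_k(u_n-v)\,dx
\to\int_\Omega g\,T_k(u-v)\,dx\,.
\]
By~\eqref{eq:coerc}, \eqref{eq:agrowth} and Young's inequality, the
functions $I_n$ have a common integrable lower bound:
\[
I_n\geq-|\alpha_0|-\alpha_1|\nabla v|-C|\nabla v|^p\,.
\]
Finally, $I_n\to a_t(x,\nabla u)\cdot\nabla T_k(u-v)$ a.e.
On $\{|u-v|\neq k\}$ this follows directly from Steps~1 and~2.
On $\{|u-v|=k\}$ we have $\nabla u=\nabla v$ a.e., so $I_n\to0$ and
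$\nabla T_k(u-v)=0$ a.e. there.
Fatou's lemma now yields~\eqref{eq:entropy}.
\qed


\begin{thebibliography}{99}

\bibitem{bbggpv}
\textsc{P.~B\'enilan, L.~Boccardo, T.~Gallou\"et, R.~Gariepy,
M.~Pierre and J.L.~V\'azquez},
An $L^1$-theory of existence and uniqueness of solutions of nonlinear
elliptic equations,
\textit{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} \textbf{22} (1995),
241--273.

\bibitem{bdgk}
\textsc{L.~Boccardo, P.~Dr\'abek, D.~Giachetti and M.~Ku\v{c}era},
Generalization of Fredholm alternative for nonlinear differential
operators,
\textit{Nonlinear Anal.} \textbf{10} (1986), 1083--1103.

\bibitem{bg}
\textsc{L.~Boccardo and T.~Gallou\"et},
Non-linear elliptic and parabolic equations involving measure data,
\textit{J. Funct. Anal.} \textbf{87} (1989), 149--169.

\bibitem{bgo}
\textsc{L.~Boccardo, T.~Gallou\"et and L.~Orsina},
Existence and uniqueness of entropy solutions for nonlinear elliptic
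equations with measure data,
\textit{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{13}
(1996), 539--551.

\bibitem{bm}
\textsc{L.~Boccardo and F.~Murat},
Almost everywhere convergence of the gradients of solutions to
elliptic and parabolic equations,
\textit{Nonlinear Anal.} \textbf{19} (1992), 581--597.

\bibitem{borsuk}
\textsc{K.~Borsuk},
Drei S\"atze \"uber die $n$-dimensionale euklidische Sph\"are,
\textit{Fund. Math.} \textbf{20} (1933), 177--190.

\bibitem{cd}
\textsc{M.~Colturato and M.~Degiovanni},
A Fredholm alternative for quasilinear elliptic equations with right
hand side measure,
\textit{Adv. Nonlinear Anal.} \textbf{5} (2016), 177--203;
arXiv:1510.04201.

\bibitem{cd2}
\textsc{M.~Colturato and M.~Degiovanni},
A jumping problem for quasilinear elliptic equations with right-hand
side measure,
\textit{Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl.} \textbf{33}
(2022), 581--609; arXiv:2204.11271.

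\bibitem{dm}
\textsc{G.~Dal Maso and F.~Murat},
Almost everywhere convergence of gradients of solutions to nonlinear
elliptic systems,
\textit{Nonlinear Anal.} \textbf{31} (1998), 405--412.

\bibitem{dmop}
\textsc{G.~Dal Maso, F.~Murat, L.~Orsina and A.~Prignet},
Renormalized solutions of elliptic equations with general measure
data,
\textit{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} \textbf{28} (1999),
741--808.

\bibitem{lions}
\textsc{J.-L.~Lions},
\textit{Quelques m\'ethodes de r\'esolution des probl\`emes aux
limites non lin\'eaires},
Dunod, Paris, 1969.

\bibitem{necas}
\textsc{J.~Ne\v{c}as},
Sur l'alternative de Fredholm pour les op\'erateurs non-lin\'eaires
avec applications aux probl\`emes aux limites,
\textit{Ann. Scuola Norm. Sup. Pisa (3)} \textbf{23} (1969),
331--345.

\bibitem{orsina}
\textsc{L.~Orsina},
Solvability of linear and semilinear eigenvalue problems with $L^1$
data,
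\textit{Rend. Sem. Mat. Univ. Padova} \textbf{90} (1993), 207--238.

\bibitem{pfister}
\textsc{A.~Pfister},
\textit{Quadratic forms with applications to algebraic geometry and
topology},
Cambridge University Press, Cambridge, 1995.

\bibitem{pokhozhaev}
\textsc{S.I.~Pokhozhaev},
Solvability of nonlinear equations with odd operators,
\textit{Funct. Anal. Appl.} \textbf{1} (1967), 227--233.

\bibitem{volovikov}
\textsc{A.Yu.~Volovikov},
Borsuk--Ulam implies Brouwer: a direct construction revisited,
\textit{Amer. Math. Monthly} \textbf{115} (2008), 553--556.

\end{thebibliography}

\end{document}
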